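\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\e{\epsilon}
\def\VC{\mathrm{VC}}
\def\NFOP{\mathrm{NFOP}}
\def\core{\operatorname{core}}
\def\Fit{\operatorname{Fit}}
\def\Sym{\operatorname{Sym}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}

\begin{document}

\title[Higher-order stable group theory]{Higher-order stable group theory and arithmetic regularity in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a higher-order version of the fundamental theorem of stable group theory. Stability is weakened to the absence of long \emph{flags}, the configurations underlying the Green--Sanders example. In an arbitrary group, a set without long flags agrees, outside a non-generic set, with a unique polynomial set lifted from a nilpotent-by-finite quotient of finite exponent. No amenability is assumed, and an invariant measure is part of the conclusion.

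For arbitrary finite groups we prove a corresponding arithmetic regularity lemma with no irregular atoms, and show that flags are the only obstruction to it. Both results rest on an exact classification of the sets which, together with their complements, are closed under completing cubes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to extend the basic structure theory of stable sets from cosets to polynomial structure of every degree, in every group. We review the background informally and then state the results.

\subsection{Stable group theory and arithmetic regularity}

A subset $A$ of a group $G$ is \emph{stable} if, for some $d$, there are no $a_1,\dots,a_d,b_1,\dots,b_d\in G$ with $a_ib_j\in A$ exactly when $i\leq j$. It is \emph{(left) generic} if finitely many left translates of it cover $G$. The fundamental theorem of stable group theory \cite{Poizat,HP} describes stable sets up to non-generic error. In the form given by Conant \cite{Conant}, it says that they form a Boolean algebra, that this algebra has a unique invariant probability measure, that the measure is positive exactly on the generic sets, and that every stable set is a union of cosets of a finite index subgroup up to a null set. The group is arbitrary: both the measure and the subgroup are produced by the combinatorial hypothesis.

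The finitary counterpart is the stable arithmetic regularity lemma, proved by Terry and Wolf for $\F_p^n$ \cite{TW19} and by Conant, Pillay and Terry for all finite groups \cite{CPT}. It gives a subgroup of bounded index such that the set has density near $0$ or $1$ on \emph{every} coset.

\subsection{Higher-order stability and the Green--Sanders example}

Terry and Wolf \cite{TW} began the search for a higher-order theory, in which cosets give way to polynomial varieties. They introduced a ternary analogue of stability, $\NFOP_2$, later developed in all arities in \cite{ACT}. They proved that an $\NFOP_2$ subset of $\F_p^n$ is close to a union of quadratic atoms, with the irregular atoms confined to a few cosets of a subspace. They asked for extensions to higher degrees and other groups, and predicted that a nilpotent analogue of the model theoretic connected component would govern them.

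Two features of stability are lost in passing to $\NFOP_2$, both because sets of bounded $\VC$-dimension are $\NFOP_2$. First, there need be no invariant measure, as the usual paradoxical decomposition of a free group shows. Second, irregular atoms become unavoidable. This is shown in \cite{TW} using the example of Green and Sanders \cite{GS}, the set of vectors in $\F_p^n$ (for $p>2$) whose first non-zero coordinate is $1$. For hypergraphs, Chernikov and Towsner \cite{CT} study a stronger form of stability which excludes this example, and find obstacles to characterizing it by a forbidden configuration.

We show that in groups, forbidding the configuration behind the Green--Sanders example restores both features, while still allowing polynomials of all degrees.

\subsection{Main results}

Given $g_1,\dots,g_m\in G$ and $\alpha=\{i_1<\dots<i_s\}\subseteq[m]$, write $g_\alpha=g_{i_1}\cdots g_{i_s}$, with $g_\emptyset=1$. The \emph{$m$-cube} $(y;g_1,\dots,g_m)$ has \emph{vertices} $yg_\alpha$ and \emph{base} $y$.

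\begin{definition}[Flags]
Let $A\subseteq G$. An $\ell$-cube is a \emph{left $\ell$-flag} for $A$ if, for every non-empty $\alpha\subseteq[\ell]$,
\[ yg_\alpha\in A\iff \min\alpha\text{ is even}.\]
\emph{Right $\ell$-flags} are defined with $\max$ in place of $\min$. We call $A$ \emph{flag-free} if for some $\ell$ it has no $\ell$-flags of either kind.
\end{definition}

The Green--Sanders example has a left $n$-flag: take base $0$, and let $g_i$ be the $i$th basis vector for even $i$ and twice that vector for odd $i$. As a Boolean function, a flag is essentially Beigel's odd-max-bit function \cite{Beigel}. Stable sets are flag-free, and so are zero sets of polynomial maps, of any codimension (Proposition \ref{prop:examples}).

A function $\phi$ from $G$ to an abelian group has \emph{degree less than $C$ along} a subgroup $S$ if
\[\sum_{\alpha\subseteq[C]}(-1)^{|\alpha|}\phi(xh_\alpha y)=0\qquad\text{for all }x,y\in G\text{ and }h_1,\dots,h_C\in S.\]

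\begin{definition}[Polynomial sets]\label{def:poly}
A set $P\subseteq G$ is \emph{$C$-polynomial} if there are normal subgroups $H_p$, one for each prime $p\leq C$, such that their product has index at most $C$ and $1_P\bmod p$ has degree less than $C$ along $H_p$. It is \emph{polynomial} if it is $C$-polynomial for some $C$.
\end{definition}

In $\F_p^n$ these are the unions of atoms of polynomial factors of bounded degree and complexity. A non-abelian example is the set of matrices with vanishing corner entry in a Heisenberg group over $\F_p$ of any dimension. Every polynomial set is lifted from a quotient which is nilpotent-by-finite and has finite exponent (Lemma \ref{lem:polyrigid}).

The order of the structure is controlled by the $\VC_k$-dimension. Recall that $\VC_k(A)$ is the supremum of those $d$ for which there are elements $x_{j,i}$ and $y_S$, for $j\in[k]$, $i\in[d]$ and $S\subseteq[d]^k$, with $x_{1,i_1}\cdots x_{k,i_k}y_S\in A$ exactly when $(i_1,\dots,i_k)\in S$.

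\begin{definition}[$k$-ary sets]
A set $P\subseteq G$ is \emph{$k$-ary}, of complexity at most $C$, if the relation $x_1\cdots x_{k+1}\in P$ is a Boolean combination of at most $C$ relations, each depending on at most $k$ of the variables.
\end{definition}

The $1$-ary sets are the unions of cosets of a finite index subgroup, and quadratic atoms are $2$-ary. Here is our main theorem.

\begin{theorem}[Fundamental theorem for flag-free sets]\label{thm:main}
Let $G$ be any group. Its flag-free subsets form a Boolean algebra, which is closed under left and right translation and contains all stable sets and all polynomial sets. The following hold for every flag-free $A\subseteq G$.
\begin{enumerate}
\item There is a unique polynomial set $A^\natural$ such that $A\Delta A^\natural$ is not generic. It is definable without parameters in $(G,\cdot,A)$, and the map $A\mapsto A^\natural$ commutes with Boolean operations and translations.
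\item $A$ is left generic if and only if it is right generic, if and only if $A^\natural\neq\emptyset$.
\item If $\VC_k(A)$ is finite, then $A^\natural$ is $k$-ary.
\end{enumerate}
Moreover, the flag-free sets carry a bi-invariant finitely additive probability measure which is positive exactly on the generic sets.
\end{theorem}

For stable $A$, taking $k=1$ recovers the classical description by cosets. In general, the role of the local connected component is played by the largest normal subgroup under which $A^\natural$ is invariant. The quotient, which is finite in the stable case, is now nilpotent-by-finite of finite exponent. In particular, a group whose definable subsets are flag-free is definably amenable and has generic types. If $G$ is finitely generated the quotient is finite, and if $G$ has no proper subgroup of finite index it is trivial.

In finite groups it is enough that flags be rare.

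\begin{theorem}[Arithmetic regularity without irregular atoms]\label{thm:finite}
For every $\ell\geq1$ and every function $\e:\N\to(0,1]$, there are $\delta>0$ and $C_0$ with the following property. If $G$ is a finite group and $A\subseteq G$ has at most $\delta|G|^{\ell+1}$ right $\ell$-flags, then for some $C\leq C_0$ there is a $C$-polynomial set $P$ with
\[|A\Delta P|\leq\e(C)|G|.\]
If also $\VC_k(A)\leq d$, and $\delta$ and $C_0$ may depend on $k$ and $d$, then $P$ can be taken $k$-ary of complexity at most $C$.

Conversely, for every $C$ there is $\ell$ such that any set within $\eta|G|$ of a $C$-polynomial set has at most $2^\ell\eta|G|^{\ell+1}$ right $\ell$-flags.
\end{theorem}

Non-empty $C$-polynomial sets have density bounded below in terms of $C$. Since $\e$ is arbitrary, $A$ therefore has density as near $0$ or $1$ as we wish on \emph{every} non-empty $C$-polynomial subset of $P$ or of its complement. This is the sense in which no atom is irregular. The case $k=1$ contains the theorem of \cite{CPT}.

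Both theorems depend on an exact result, with no error term.

\begin{definition}[Rigid sets]
A set $P\subseteq G$ is \emph{$r$-rigid} if every $r$-cube has a vertex $yg_\alpha$ with $\alpha\neq\emptyset$ and $1_P(yg_\alpha)=1_P(y)$. It is \emph{rigid} if it is $r$-rigid for some $r$.
\end{definition}

Thus $P$ is $3$-rigid when both $P$ and its complement have the cube auto-completion property of \cite{TW}.

\begin{theorem}[Rigid sets are polynomial]\label{thm:rigid}
For every $r$ there is $C$ such that, in any group, $r$-rigid sets are $C$-polynomial. Conversely, for every $C$ there is $r$ such that $C$-polynomial sets are $r$-rigid.
\end{theorem}

Terry and Wolf also conjecture that cube auto-completion, imposed on a subset of $\F_p^n$ alone, forces quadratic structure. Such a set is flag-free and has $\VC_2$-dimension at most $1$. Theorem \ref{thm:main} therefore gives a generic analogue in every group: outside a non-generic set, it agrees with a $2$-ary polynomial set.

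\subsection{Connections to topological dynamics}

The proofs use no inverse theorem for the Gowers norms. They use enveloping semigroups, whose role in model theory goes back to Newelski \cite{Newelski}, together with elementary group theory. Rigidity is a uniform version of the $\mathrm{IP}^*$-recurrence by which Furstenberg characterized distality \cite{Fur81}. For actions of $\mathbb Z$, Bergelson and Leibman \cite{BL} showed that the uniform version characterizes inverse limits of nilsystems, building on Host, Kra and Maass \cite{HKM}. Related structure theorems are due to Bergelson, Tao and Ziegler for $\F_p^\infty$ \cite{BTZ}, and to Glasner, Gutman and Ye for general groups \cite{GGY}. The latter use Host--Kra cubes, which have commutators built into them. Our cubes do not, and deriving nilpotence is the main work in Theorem \ref{thm:rigid}. Proposition \ref{prop:arity} adapts the vertex replacement argument of \cite{HKM}, in the directional form of \cite{CDM}.

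\subsection{Future directions}

Our bounds come from compactness, and it would be good to have explicit ones. We have not shown that the measure in Theorem \ref{thm:main} is unique, as it is for stable sets. Finally, the results do not cover all $\NFOP_k$ sets, for which one would want a version relative to structure of lower order.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} collects background, and Section \ref{sec:basic} gives basic properties and examples. In Section \ref{sec:few} we show that a set with few flags is close to a rigid set. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}, and Section \ref{sec:proofs} deduces the other two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We often identify a set with its indicator function, and call $1_A(x)$ the \emph{color} of $x$. A two-sided translate of a cube is a cube, since $xyg_\alpha z=xyz(z^{-1}g_\alpha z)$. Hence being $r$-rigid, and having no left or no right $\ell$-flags, pass to two-sided translates and their pointwise limits. Discarding $g_1$ turns an $\ell$-flag for $A$ into an $(\ell-1)$-flag for its complement. Reversing the order of the $g_i$ then shows that $A$ has arbitrarily long right flags if and only if $A^{-1}$ has arbitrarily long left flags.

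For a function $f$ on $G$ we define the normal subgroup
\[\core(f)=\{n\in G: f(xny)=f(xy)\text{ for all }x,y\in G\}.\]
By the Leibniz rule, degrees add under multiplication of $\F_p$-valued functions. If $1_P\bmod p$ has degree less than $r$ along $G$, then $P$ is $r$-rigid, since a cube violating rigidity has alternating sum $\pm1$.

Unless stated otherwise, ultraproducts are taken over a non-principal ultrafilter on $\N$. They are countably saturated, so a countable cover of an internal set by internal sets has a finite subcover.

\subsection{Ultrafilters and flows}

Let $\beta G$ be the semigroup of ultrafilters on $G$, with $pq=\lim_{g\to p}\lim_{h\to q}gh$. The map $p\mapsto pq$ is continuous. Finite-valued functions and homomorphisms on $G$ extend continuously to $\beta G$. An iterated limit of a finite-valued function is one of its values. In particular, given a finite-valued $f$ and $p_1,\dots,p_m\in\beta G$, there are $g_1,\dots,g_m\in G$ with
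\begin{equation}\label{eq:realize}
f(g_\alpha)=f(p_\alpha)\quad\text{for all }\alpha\subseteq[m].
\end{equation}
The following is standard; see \cite[Chapters 1, 2 and 5]{HS}.

\begin{fact}\label{fact:beta}
The semigroup $\beta G$ has a smallest two-sided ideal $K$, whose idempotents are called \emph{minimal}.
\begin{enumerate}
\item Every left ideal and every right ideal contains a minimal idempotent. Each $p\in K$ satisfies $up=pu=p$ for some minimal idempotent $u$.
\item For minimal idempotents $u,v$ there is an idempotent $w$ with $uw=u$, $wu=w$, $wv=v$ and $vw=w$.
\item For any sequence $(g_i)$ in $G$, the set $\bigcap_n\overline{\{g_\alpha:\alpha\neq\emptyset,\ \min\alpha\geq n\}}$ is a closed subsemigroup.
\item A closed subsemigroup has a minimal left ideal. This shares an idempotent with each right ideal of the subsemigroup, and any two of its idempotents satisfy $uv=u$.
\end{enumerate}
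\end{fact}

A \emph{flow} is a compact Hausdorff $G$-space, and $\beta G$ acts on it by $p\cdot x=\lim_{g\to p}gx$. A flow is \emph{distal} exactly when all idempotents act trivially. By Fact \ref{fact:beta}(i), each $p$ can then be undone: there is $q$ such that $qp$ acts trivially. So a distal flow with a dense orbit is minimal. We make $\{0,1\}^G$ a flow by $(p\cdot f)(x)=f(xp)$.

A factor map $X\to Y$ is \emph{equicontinuous} if for every entourage $E$ of $X$ there is an entourage $E'$ such that $(gx,gx')\in E$ whenever $g\in G$ and $(x,x')\in E'$ lie in one fiber. We need Furstenberg's structure theorem \cite{Fur63}, in the non-metrizable form due to Ellis \cite{Ellis}. For the last sentence see \cite[Chapter 7]{Auslander}.

\begin{fact}\label{fact:furstenberg}
Every minimal distal flow is obtained from a point by a transfinite sequence of equicontinuous extensions, with inverse limits at limit stages. Factor maps between minimal distal flows are open.
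\end{fact}

The next lemma is known \cite{AGW}, and we include the short proof.

\begin{lemma}\label{lem:subshift}
If $L$ is a finitely generated group, every distal subflow $\Sigma\subseteq\{0,1\}^L$ is finite.
\end{lemma}

\begin{proof}
Suppose not. For each $n$, some distinct $\phi,\psi\in\Sigma$ agree on the ball of radius $n$ in a word metric. Let $z=s_1s_2\cdots$ be a shortest word at which they differ. Then $z\cdot\phi$ and $z\cdot\psi$ differ at $1$, and agree at $b(s_1\cdots s_j)^{-1}$ whenever $|b|<j\leq n$. Passing to a convergent subsequence, we obtain distinct $\phi',\psi'\in\Sigma$ and elements $t_j$ such that $t_j\cdot\phi'$ and $t_j\cdot\psi'$ agree on the ball of radius $j-1$. So $p\cdot\phi'=p\cdot\psi'$ for some $p\in\beta L$, contradicting distality.
\end{proof}

\section{Basic properties and important examples}\label{sec:basic}

\subsection{Rigid sets}

\begin{lemma}[Properties of rigid sets]\label{lem:rigid}
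For every $r$ there are $r'$ and an even integer $e(r)\geq2$ such that the following hold in all groups.
\begin{enumerate}
\item If $P$ is $r$-rigid, then $1_P(xwy)=1_P(xy)$ for all $x,y\in\beta G$ and all idempotents $w$.
\item A Boolean combination of two $r$-rigid sets is $r'$-rigid.
\item A subset of $G_1\times G_2$ which is $r$-rigid in each variable separately is $r'$-rigid.
\item If $P$ is $r$-rigid, then $G/\core(P)$ is locally finite, of exponent dividing $e(r)$.
\item A non-empty $r$-rigid subset of a finite group has density at least $2^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By continuity we may take $x\in G$. The function $f(z)=1_P(xzy)$ on $G$ is $r$-rigid. Applying \eqref{eq:realize} with $p_1=\dots=p_r=w$ gives $f(w)=f(1)$.

For (ii) and (iii), pass to an ultraproduct of counterexamples. If an internal set $f$ is not rigid, saturation gives an infinite cube in which the base $y$ is the only vertex of its color. By Fact \ref{fact:beta}, $f(yw)\neq f(y)$ for some idempotent $w$. In case (ii) this contradicts (i).

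In case (iii), let $\pi(g,h)=(1,h)$ and $b=\pi(w)$. The proof of (i) shows that the idempotent $b$ can be deleted from any product without changing the value of $f$. Thus $f(yw_1\cdots w_r)$, with each $w_i\in\{w,b\}$, equals $f(y)$ if every $w_i$ is $b$ and equals $f(yw)$ otherwise. These values are simultaneous iterated limits. They are therefore attained with $w_i$ replaced by $\gamma_i$ or $\pi(\gamma_i)$ respectively, for some $\gamma_1,\dots,\gamma_r\in G_1\times G_2$. The resulting points form an $r$-cube in the first variable with the second variable fixed, a contradiction.

(iv) The $r$-rigid subsets of a free group $L$ of finite rank form a distal subflow, which is finite by Lemma \ref{lem:subshift}. Let $L_0$ be the kernel of the action on it. For a homomorphism $\pi:L\to G$, all the functions $z\mapsto1_P(x\pi(z)y)$ belong to this subflow. Hence $\pi(L_0)\leq\core(P)$, and the index of $L_0$ depends only on $r$ and the rank.

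(v) A random $r$-cube based at a given point of the set always has another vertex in the set, and each of these vertices is uniformly distributed.
\end{proof}

Applying (v) one variable at a time, we see that in a finite group
\begin{equation}\label{eq:gap}
\text{a non-empty, separately $r$-rigid subset of $G^t$ has density at least $2^{-rt}$.}
\end{equation}
We can now prove the easy half of Theorem \ref{thm:rigid}.

\begin{lemma}[Polynomial sets are rigid]\label{lem:polyrigid}
If $P$ is $C$-polynomial, then $G/\core(P)$ has a nilpotent normal subgroup whose index, class and exponent are bounded in terms of $C$. Moreover, $P$ is $r$-rigid for some $r=r(C)$.
\end{lemma}

\begin{proof}
We may assume that $\core(P)$ is trivial. Then $H_p$ acts faithfully on the $\F_p$-span of the two-sided translates of $1_P$, and the $C$th power of its augmentation ideal acts as zero. So $H_p$ is a nilpotent $p$-group of bounded class and exponent, and the product $H$ of the $H_p$ is direct. Each function $h\mapsto1_P(yh)$ on $H$ is $C$-rigid in every factor, and hence $r_0$-rigid for some $r_0=r_0(C)$ by Lemma \ref{lem:rigid}(iii). Any sequence of $C$ elements of $G$ has a non-empty consecutive subproduct in $H$. Thus $P$ is $Cr_0$-rigid.
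\end{proof}

\subsection{Flag-free sets}

Flags are detected by pairs of idempotents.

\begin{lemma}\label{lem:flags}
Let $A\subseteq G$.
\begin{enumerate}
\item Suppose that $A$ has no left $\ell$-flags, and that $u,v$ are idempotents with $uv=u$ and $vu=v$. Then $1_A(xuy)=1_A(xvy)$ for all $x,y\in\beta G$. The same holds if $A$ has no right $\ell$-flags, $uv=v$ and $vu=u$.
\item Suppose that $G$ is an ultraproduct and $A$ is internal, with arbitrarily long left flags. Then $1_A(yu)\neq1_A(yv)$ for some $y\in G$ and some idempotents with $uv=u$ and $vu=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $x\in G$. Put $f(z)=1_A(xzy)$. A product of copies of $u$ and $v$ equals its first factor in the first case and its last factor in the second. If $f(u)\neq f(v)$, applying \eqref{eq:realize} to an alternating sequence of $u$'s and $v$'s gives a forbidden flag for $f$.

(ii) By saturation there is an infinite left flag $(y;g_1,g_2,\dots)$. Let $S$ be the semigroup in Fact \ref{fact:beta}(iii). Requiring $\min\alpha$ to be even, or odd, defines two right ideals of $S$. By Fact \ref{fact:beta}(iv) they contain suitable idempotents $u$ and $v$.
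\end{proof}

Say that $A$ is \emph{closed under completing $r$-cubes} if $y\in A$ whenever $yg_\alpha\in A$ for all non-empty $\alpha\subseteq[r]$. Examples are $r$-rigid sets, and zero sets of maps of degree less than $r$ into any abelian group. The case $r=3$ is cube auto-completion.

\begin{proposition}[Examples of flag-free sets]\label{prop:examples}
The following are flag-free:
\begin{enumerate}
\item Boolean combinations of flag-free sets;
\item stable sets, with a bound on the length of flags depending only on the stability parameter;
\item sets closed under completing $r$-cubes, which have no $(2r+1)$-flags.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii), inversion lets us consider only left flags. Part (i) follows by applying both parts of Lemma \ref{lem:flags} in an ultrapower.

If (ii) fails, an ultraproduct gives a stable set $A$ and $y,u,v$ as in Lemma \ref{lem:flags}(ii). Put $f(x)=1_A(yx)$, $\phi=u\cdot f$ and $\psi=v\cdot f$, so that $\phi\neq\psi$. The orbit closure $X$ of $\phi$ contains $v\cdot\phi=\psi$. It is a closed set of local types of a stable formula, so it has an isolated point \cite[Chapter 1]{Pillay}. That point lies in the orbit of $\phi$, so $\phi$ is isolated. Since $u\cdot\phi=u\cdot\psi=\phi$, some $g\in G$ satisfies $g\cdot\phi=g\cdot\psi=\phi$, which is absurd.

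For (iii), let $\alpha$ range over the subsets of $\{2,4,\dots,2r\}$. In a left $(2r+1)$-flag, the points $yg_\alpha g_{2r+1}$ form an $r$-cube with only its base outside $A$. In a right flag the points $yg_1g_\alpha$ do so.
\end{proof}

\section{Sets with few flags}\label{sec:few}

Write $\nu$ for normalized counting measure on the powers of a finite group. In an ultraproduct of finite groups, $\nu$ takes nonstandard real values, and an internal set is \emph{null} if its measure is infinitesimal. We use the following consequence of inclusion--exclusion:
\begin{equation}\label{eq:meet}
\text{among $s$ sets of measure at least $2/s$, two meet in measure at least $s^{-2}$.}
\end{equation}

\subsection{A recurrence lemma}

The next lemma moves the base of a cube while keeping the colors of the other vertices.

\begin{lemma}\label{lem:recurrence}
For all $m\geq0$ and $\delta>0$ there are $r$ and $\eta>0$ with the following property. Let $G$ be finite, $A\subseteq G$, $y\in G$, and $B\subseteq G^m$ with $\nu(B)\geq\delta$. For every $h\in G^r$ there is a non-empty $\beta\subseteq[r]$ such that at least $\eta|G|^m$ tuples $g\in B$ satisfy
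\[1_A(yh_\beta g_\alpha)=1_A(yg_\alpha)\quad\text{for all non-empty }\alpha\subseteq[m].\]
\end{lemma}

\begin{proof}
We prove more. Let $\chi_i(g_i,\dots,g_m)$, for $i\in[m]$, be functions taking at most $q$ values. With $r$ and $\eta$ depending also on $q$, we find $\beta$ and $\eta|G|^m$ tuples $g\in B$ such that
\begin{equation}\label{eq:chi}
\chi_i(tg_i,g_{i+1},\dots,g_m)=\chi_i(g_i,g_{i+1},\dots,g_m)
\end{equation}
for $t=h_\beta$ and all $i$. The lemma follows on letting $\chi_i$ list the colors of the points $yg_\alpha$ with $\min\alpha=i$.

We use induction on $m$, the case $m=0$ being trivial. After dividing $\delta$ by $q$, assume that $\chi_1$ is constant on $B$. Let $B'$ be the set of $g'=(g_2,\dots,g_m)$ whose fiber $B_{g'}\subseteq G$ has measure at least $\delta/2$. Then $\nu(B')\geq\delta/2$. Put $s=\lceil4/\delta\rceil$.

Apply the inductive hypothesis $s$ times, to successive disjoint intervals of the sequence $h$, each time shrinking $B'$ to the set of tuples provided. This gives $t_j=h_{\beta_j}$ for $j\in[s]$. In the $j$th application use, for $i\geq2$, the function listing the values $\chi_i(ug_i,g_{i+1},\dots,g_m)$ as $u$ ranges over the ordered subproducts of $t_1,\dots,t_{j-1}$, including the empty one. In the end $\nu(B')\geq\eta'$ for some $\eta'=\eta'(m,q,\delta)>0$. Removing the last factor repeatedly shows that \eqref{eq:chi} holds on $B'$ for all $i\geq2$ and all ordered subproducts $t$ of $t_1,\dots,t_s$.

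For $g'\in B'$, apply \eqref{eq:meet} to the sets $(t_a\cdots t_s)^{-1}B_{g'}$. We obtain $a<b$ such that $\nu(B_{g'}\cap t^{-1}B_{g'})\geq s^{-2}$ for $t=t_a\cdots t_{b-1}$. One pair $(a,b)$ works for a proportion at least $s^{-2}$ of $B'$. As $\chi_1$ is constant on $B$, we may take $\eta=\eta's^{-4}$.
\end{proof}

\subsection{Approximation by a rigid set}

The proof below does not use saturation, so the ultrafilter may be arbitrary.

\begin{proposition}\label{prop:few}
Let $G$ be an ultraproduct of finite groups, and let $A\subseteq G$ be internal. If the right $\ell$-flags for $A$ form a null subset of $G^{\ell+1}$, then $A\Delta P$ is null for some internal rigid set $P$.
\end{proposition}

\begin{proof}
For $c\in\{0,1\}$ put
\[E^c_r(y)=\{g\in G^r:1_A(yg_\alpha)=c\text{ for all }\alpha\neq\emptyset\}.\]
The main step is to find a single $r$ such that
\begin{equation}\label{eq:dichotomy}
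\text{for every }y\in G,\text{ one of }E^0_r(y)\text{ and }E^1_r(y)\text{ is null.}
\end{equation}
Suppose instead that for each $r$ there is $y_r$ for which neither is null. Let $B_m(y)$ be the set of $g\in G^m$ such that, for all non-empty $\alpha$, we have $yg_\alpha\in A$ exactly when $\ell-m+\max\alpha$ is even. We claim that for every $m$ there is a real $\delta>0$ with $\nu(B_m(y_r))\geq\delta$ for infinitely many $r$.

This is trivial for $m=0$. Assume it for $m$, put $s=\lceil2/\delta\rceil$, and let $r_0$ and $\eta$ be given by Lemma \ref{lem:recurrence} for $m$ and $s^{-2}$. By \eqref{eq:meet} and Ramsey's theorem, there is $r_1\geq r_0$ such that, with $z=y_{r_1}$,
\[\nu\big(B_m(y_r)\cap B_m(z)\big)\geq s^{-2}\]
for infinitely many $r$. Fix one such $r$. Let $c$ be the color prescribed for $\alpha=\{1\}$ in the definition of $B_{m+1}$, and let
\[U=\{u\in G:1_A(zu)=c\text{ and }\nu\big(B_m(y_r)\cap B_m(zu)\big)\geq\eta\}.\]
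By Lemma \ref{lem:recurrence}, every $h\in E^c_{r_0}(z)$ has $h_\beta\in U$ for some $\beta\neq\emptyset$. Each $h_\beta$ is uniformly distributed as $h$ ranges over $G^{r_0}$. Hence $\nu(U)\geq2^{-r_0}\nu(E^c_{r_0}(z))$, a bound which is not infinitesimal and does not depend on $r$. If $u\in U$ and $g\in B_m(y_r)\cap B_m(zu)$, then $(y_r^{-1}zu,g)\in B_{m+1}(y_r)$. This proves the claim.

In particular $B_{\ell+1}(y)$ is not null for some $y$. But each $g\in B_{\ell+1}(y)$ gives a different right $\ell$-flag $(yg_1;g_2,\dots,g_{\ell+1})$. This contradiction proves \eqref{eq:dichotomy}.

By Hindman's theorem and compactness \cite{HS}, there is $R$ such that any $2$-coloring of the subsets of $[R]$ admits non-empty blocks $\beta_1<\dots<\beta_r$ whose non-empty unions all have one color. For fixed blocks, the map $g\mapsto(g_{\beta_1},\dots,g_{\beta_r})$ preserves $\nu$. So for every $y$, one of the two sets $E^c_r(y)$ has measure at least $\theta=2^{-rR-1}$. Define the internal set
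\[P=\{y:\nu(E^1_r(y))\geq\theta\}.\]
By \eqref{eq:dichotomy}, $1_P(y)=c$ if and only if $E^c_r(y)$ is not null.

Let $r'$ be given by Lemma \ref{lem:recurrence} for $r$ and $\theta$. If $1_P(y)=c$ and $h\in G^{r'}$, the lemma applied to $E^c_r(y)$ gives $\beta\neq\emptyset$ with $E^c_r(yh_\beta)$ not null. Thus $P$ is $r'$-rigid.

Finally, let $Z=\{y:1_A(y)=c\neq1_P(y)\}$. As $E^c_r(y)$ is null for every $y\in Z$, the $r$-cubes contained in $Z$ form a null set. On the other hand, the average of $\nu(Z\cap Zg^{-1})$ over $g$ is $\nu(Z)^2$. Iterating this identity and using convexity, these cubes have measure at least $\nu(Z)^{2^r}$. So $Z$ is null for both values of $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

\subsection{Rigid sets and arity}

We first relate rigidity to the $\VC_k$-dimension. This is needed only in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:arity}
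If $P$ is rigid and $\VC_k(P)$ is finite, then $P$ is $k$-ary. More precisely, $x_1\cdots x_{k+1}\in P$ is a Boolean combination of relations
\[\gamma_1x_1^{\e_1}\cdots\gamma_{k+1}x_{k+1}^{\e_{k+1}}\in P,\]
where $\gamma_j\in G$, and the $\e_j\in\{0,1\}$ are not all $1$.
\end{proposition}

\begin{proof}
Let $m=k+1$ and $\phi(x_1,\dots,x_m)=1_P(x_1\cdots x_m)$. By Lemma \ref{lem:rigid}, $\phi$ is rigid on $G^m$, and its orbit closure $Y$ is distal. Let $(G^n)^m$ act on arrays in $Y^{[n]^m}$, with $(g_{j,i})$ acting at position $v$ by $(g_{1,v_1},\dots,g_{m,v_m})$. This flow is distal too. Let $Q_n$ be the orbit closure of the constant array $\phi$. It contains all constant arrays, and each of its members can be moved back to the constant array $\phi$ by an ultrafilter.

Let $R$ be the set of $(a,b)\in Y^2$ such that the array with $b$ at $(2,\dots,2)$ and $a$ elsewhere lies in $Q_2$. This set is closed and invariant under $G^m$. Duplicating indices shows that, for $(a,b)\in R$, an array with $b$ at any one position and $a$ elsewhere lies in $Q_n$.

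Suppose that $(a,b)\in R$, that $c\in Q_n$ has $c_v=a$, and that $c'$ is obtained by changing this entry to $b$. Choose $p$ with $p\cdot c$ constant. As $R$ is closed and invariant, the previous paragraph gives $p\cdot c'\in Q_n$. Undoing $p$ gives $c'\in Q_n$. By repetition, $Q_n$ contains every array with entries in $\{a,b\}$. If $a\neq b$, we may translate so that $a$ and $b$ differ at the identity of $G^m$. Evaluating there shows that every $0$--$1$ array has the form $1_P(g_{1,v_1}\cdots g_{m,v_m})$, contrary to the finiteness of $\VC_k(P)$. So $R$ is the diagonal.

Now let $c,c'\in Q_2$ agree away from $(2,\dots,2)$, and choose $p$ with $p\cdot c$ constant. Since $R$ is the diagonal, $p\cdot c'=p\cdot c$, and so $c'=c$. By compactness, the entry at $(2,\dots,2)$ is a continuous function of the others. Its value at the identity therefore depends on finitely many values of the other entries. Apply this to the array given by $g_{j,1}=1$ and $g_{j,2}=x_j$.
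\end{proof}

\subsection{Two algebraic lemmas}

For a finite group $Q$, let $O_p(Q)$ be its largest normal $p$-subgroup. The product of these subgroups is the Fitting subgroup $\Fit(Q)$. It is the largest nilpotent normal subgroup, and it centralizes every chief factor.

\begin{lemma}[Nilpotence from random quotients]\label{lem:fitting}
Let $Q$ be a finite group and $K$ a random normal subgroup of $Q$. Suppose that $\Fit(Q/K)$ always has index at most $C$, and that each $q\neq1$ lies outside $K$ with probability at least $\eta>0$. Then $[Q:\Fit(Q)]\leq C^{\eta^{-1}\log_2C}$.
\end{lemma}

\begin{proof}
Let $R_K$ be the preimage of $\Fit(Q/K)$. For a normal subgroup $H$ put
\[\Phi(H)=\mathbb E\log_2[HR_K:R_K]\in[0,\log_2C].\]
It suffices to show that if $H$ is not nilpotent, then it has a subgroup $H'$ of index at most $C$, normal in $Q$, with $\Phi(H')\leq\Phi(H)-\eta$.

There is a non-trivial normal subgroup $U$ of $Q$ with $[U,H]=U$, for instance the last term of the lower central series of $H$. Choose $U$ minimal. Every normal subgroup of $Q$ properly contained in $U$ is then killed by repeated commutation with $H$, and hence so is their product $U_0$. Thus $U/U_0$ is a chief factor of $Q$. Its centralizer $Z$ does not contain $H$.

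With probability at least $\eta$ we have $U\not\leq K$. In that case $U\cap K\leq U_0$, so $U/U_0$ is also a chief factor of $Q/K$, and $R_K\leq Z$. In particular $[Q:Z]\leq C$. Put $H'=H\cap Z$. For all these $K$, the group $H'R_K$ lies in $Z$ and $HR_K$ does not, so $[HR_K:H'R_K]\geq2$.
\end{proof}

The second lemma is a linear version of Theorem \ref{thm:rigid}. It uses Neumann's separation lemma \cite{Neumann}: if a group acts with all orbits infinite, then every finite set has a translate disjoint from itself.

\begin{lemma}[Linear spaces of rigid functions]\label{lem:linear}
For every prime $p$ and every $r$ there is $C$ with the following property. Let $L$ be a finite group and $W\leq\F_p^L$ a subspace invariant under left translation. Suppose that the zero set of each member of $W$ is $r$-rigid. Then the group of linear maps induced by $L$ on $W$ has a normal $p$-subgroup of index at most $C$, and each member of $W$ has degree less than $C$ along every $p$-subgroup of $L$.
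\end{lemma}

\begin{proof}
The dual $M=W^*$ is a left $L$-module. It is generated by evaluation at $1$, which we call $\lambda$, and $g\lambda$ is evaluation at $g$. For any $g_1,\dots,g_r$, the $2^r$ vectors $g_\alpha\lambda$ are linearly dependent. Otherwise some member of $W$ would vanish at every vertex of the cube except the base.

Write $\langle v\rangle$ for the submodule generated by $v$, and $I_S$ for the augmentation ideal of $\F_p[S]$. Call $v$ \emph{$C$-tame} if $I_S^C\langle v\rangle=0$ for all $p$-subgroups $S$, and the subgroup acting trivially on all composition factors of $\langle v\rangle$ has index at most $C$. That subgroup is normal and acts on $\langle v\rangle$ as a $p$-group. So it suffices to show that $\lambda$ is $C$-tame for some $C=C(p,r)$.

Suppose not, and let $L,M,\lambda$ now denote an ultraproduct of counterexamples. The vectors which are $C$-tame for some finite $C$ form a submodule $M_0$, and $\lambda\notin M_0$. We claim that every non-zero vector of $M/M_0$ has infinite orbit. Granting this, the separation lemma gives, for each finite subspace $U\leq M/M_0$, an element $g$ with $gU\cap U=0$. Starting from the span of $\lambda$, we can then choose $g_r,\dots,g_1$ in turn so that the $g_\alpha\lambda$ are independent. This is a contradiction.

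To prove the claim, suppose that the stabilizer $H$ of $v+M_0$ has finite index $s$. It is the increasing union of the internal sets $\{h:(h-1)v\text{ is $C$-tame}\}$. Since $s$ disjoint translates of $H$ cover $L$, saturation shows that $H$ equals one of these sets. Fix this $C$, and argue in the finite factors of the ultraproduct.

Let $M'$ be the sum of the modules $\langle(h-1)v\rangle$ for $h\in H$. Then $\langle v\rangle/M'$ is a quotient of the permutation module on $L/H$, which has dimension $s$. So $I_S^{C+s}\langle v\rangle=0$ for all $p$-subgroups $S$.

Next let $\tau$ be a simple module occurring as a composition factor of $M'$, and let $M_\tau$ be the largest submodule of $M$ in which $\tau$ does not occur. The set $\{h\in H:(h-1)v\in M_\tau\}$ is a proper subgroup of $H$. Hence $\tau$ occurs in $\langle(h-1)v\rangle$ for at least half of all $h\in H$. For each $h$, the composition factors of this module are simple modules for one quotient of $L$ of order at most $C$, so they have at most $C$ isomorphism types. It follows that there are at most $2C$ types $\tau$ in all, each with kernel of index at most $C$. The subgroup acting trivially on the composition factors of $\langle v\rangle$ therefore has index at most $s!\,C^{2C}$. Thus $v\in M_0$, as claimed.
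\end{proof}

\subsection{The extension step}

Call a subset $P$ of a finite group $G$ \emph{$C$-good} if it is $C$-rigid, the Fitting subgroup of $G/\core(P)$ has index at most $C$, and for every prime $p$ the function $1_P\bmod p$ has degree less than $C$ along all $p$-subgroups. Translates and Boolean combinations of boundedly many good sets are good, with a controlled constant. The next lemma says that a rigid function with good ``derivatives'' is good.

\begin{lemma}\label{lem:extension}
For all $n$ and $C$ there is $C'$ with the following property. Let $G$ be finite, let $f:G\to[n]$, and let $\rho_g:G\to\Sym(n)$, for $g\in G$, satisfy
\begin{equation}\label{eq:cocycle}
f(gx)=\rho_g(x)\big(f(x)\big),\qquad\rho_{gh}(x)=\rho_g(hx)\rho_h(x).
\end{equation}
If the level sets of $f$ are $C$-rigid and those of every $\rho_g$ are $C$-good, then the level sets of $f$ are $C'$-good.
\end{lemma}

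\begin{proof}
Here ``bounded'' means bounded in terms of $n$ and $C$. Put $N=\bigcap_g\core(\rho_g)$. If $a\notin N$, then $\{g:a\in\core(\rho_g)\}$ is a proper subgroup of $G$ by \eqref{eq:cocycle}. Lemma \ref{lem:fitting}, with $g$ uniformly random and $\eta=1/2$, shows that $\Fit(G/N)$ has bounded index.

Both $G/N$ and $G/\core(f)$ have exponent dividing $e(C)$, so only primes $p$ dividing $e(C)$ need attention. For these let $H_p$ be the preimage of $O_p(G/N)$. The product of the $H_p$ has bounded index in $G$.

Let $L$ be either $H_p$ or a $p$-subgroup of $G$. The indicators of the level sets of $\rho_g$, taken mod $p$, have degree less than $C$ along $L$. For $L=H_p$ this is because $H_p$ is the product of $N$ and a $p$-subgroup. Fix $y\in G$, and let $W\leq\F_p^L$ be spanned by the functions $h\mapsto1[f(ghy)=i]$, for $g\in L$ and $i\in[n]$. By \eqref{eq:cocycle}, each member of $W$ has the form
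\[h\mapsto\sum_{j=1}^na_j(h)\,1[f(hy)=j],\]
where each $a_j$ has degree less than $C$ along $L$. The zero set of $a_j$ has indicator $1-a_j^{p-1}$, so it is $pC$-rigid. By Lemma \ref{lem:rigid}(ii), the zero sets of all members of $W$ are $r$-rigid for a bounded $r$. So Lemma \ref{lem:linear} applies to $W$.

Letting $L$ range over all $p$-subgroups, and $y$ over $G$, gives the required degree bound. (A left factor $x$ is absorbed by conjugating $L$.)

Now take $L=H_p$. For $x,y\in G$, let $K_{x,y}\leq L$ be the core of the function $h\mapsto f(xhy)$ on $L$. Then $K_{1,y}$ is the kernel of the action on $W$, and $K_{x,y}$ is conjugate in $G$ to $K_{1,xy}$. So $\Fit(L/K_{x,y})$ has bounded index. If $a\in L\setminus\core(f)$, the set
\[\{(x,y):f(xay)\neq f(xy)\}\]
is non-empty and separately rigid, with a bounded constant. By \eqref{eq:gap}, $a$ lies outside $K_{x,y}$ with probability bounded below. Lemma \ref{lem:fitting} now shows that the image of $H_p$ in $G/\core(f)$ has Fitting subgroup of bounded index. The product of these boundedly many Fitting subgroups is a nilpotent normal subgroup of bounded index in $G/\core(f)$.
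\end{proof}

\subsection{Climbing the Furstenberg tower}

\begin{proposition}\label{prop:good}
For every $r$ there is $C$ such that all $r$-rigid subsets of finite groups are $C$-good.
\end{proposition}

\begin{proof}
Suppose not, and let $G$ be an ultraproduct of counterexamples. Let $\calA$ be the Boolean algebra of internal rigid sets. Let $\calB$ consist of the ultraproducts of $C$-good sets, for all finite $C$. Then $\calB$ is a proper subalgebra of $\calA$. The Stone spaces $X$ of $\calA$ and $Y$ of $\calB$ are flows under left translation, and the principal ultrafilters form a dense orbit in each. By Lemma \ref{lem:rigid}(i) they are distal, and hence minimal. We identify locally constant functions on $X$ with finite-valued functions on $G$ whose level sets lie in $\calA$.

In the tower for $X$ given by Fact \ref{fact:furstenberg}, let $X_\xi$ be the first stage such that $X\to X_\xi$ does not factor through $X\to Y$. Then $\xi$ is a successor. So the image $Z$ of $X$ in $X_\xi\times Y$ is a proper equicontinuous extension of $Y$. It is zero-dimensional, because $X\to Z$ is open.

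Choose a clopen set $U\subseteq Z$ which is not a union of fibers over $Y$. Let $Z'$ be the factor generated by $Y$ and the translates of $U$. By equicontinuity there is a finite partition of $Z$ such that two points in the same part and the same fiber belong to the same translates of $U$. Hence $Z'\to Y$ has finite fibers. They all have the same size $n\geq2$, since $\beta G$ acts by injections and is transitive on $Y$. The map is open, so a clopen partition into $n$ parts which separates one fiber also separates all nearby fibers. Covering $Y$ by finitely many disjoint clopen sets, we obtain a homeomorphism $Z'\cong Y\times[n]$ over $Y$.

The second coordinate gives $f:G\to[n]$ with level sets in $\calA$. The action of $g$ gives $\rho_g:G\to\Sym(n)$ with level sets in $\calB$, and \eqref{eq:cocycle} holds. Moreover,
\begin{equation}\label{eq:indep}
f\text{ takes all $n$ values on every non-empty member of }\calB.
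\end{equation}
By \eqref{eq:indep}, $\rho_g$ is the only function with level sets in $\calB$ that satisfies the first identity in \eqref{eq:cocycle}. For fixed $C$, the set of $g$ for which there is such a function with $C$-good level sets is internal. These sets cover $G$, so by saturation one $C$ works for all $g$. By uniqueness, the family $(\rho_g)$ is internal. After increasing $C$, Lemma \ref{lem:extension} applies in almost every finite factor. So the level sets of $f$ lie in $\calB$, contradicting \eqref{eq:indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The converse statement is Lemma \ref{lem:polyrigid}. Let $P\subseteq G$ be $r$-rigid. We may assume that $\core(P)$ is trivial, so that $G$ is locally finite of exponent dividing $e(r)$. Let $C\geq e(r)$ be as in Proposition \ref{prop:good}. For a finite subgroup $L$, let $H_{p,L}$ be the preimage in $L$ of $O_p(L/\core(P\cap L))$, the core being taken in $L$. These subgroups witness that $P\cap L$ is $C$-polynomial. Write $H_L$ for their product.

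Fix an ultrafilter on the set of finite subgroups which contains $\{L:g\in L\}$ for each $g$. Let $H_p$ consist of the elements lying in almost all $H_{p,L}$, and define $H$ likewise. These subgroups are normal, $[G:H]\leq C$, and $1_P\bmod p$ has degree less than $C$ along $H_p$. An element of $H$ is a product of powers of itself of prime power order. Those of $p$-power order lie in almost all $H_{p,L}$. So $H$ is the product of the $H_p$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:finite}}\label{sec:proofs}

\subsection{Finite groups}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $(G_n,A_n)$ is a counterexample for $\delta=1/n$ and $C_0=n$, and form the ultraproduct $(G,A)$. Proposition \ref{prop:few} gives an internal $r$-rigid set $P$ with $A\Delta P$ null. By Theorem \ref{thm:rigid}, almost all factors $P_n$ are $C$-polynomial for a fixed $C$. For any fixed $C$, almost all of them also satisfy $|A_n\Delta P_n|\leq\e(C)|G_n|$. This is a contradiction.

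Suppose in addition that $\VC_k(A_n)\leq d$. The tuples witnessing $\VC_k(P)>d$ form a separately rigid set, with a uniform constant. If this set is non-empty, it is not null by \eqref{eq:gap}. Each product occurring in such a tuple is uniformly distributed, so some witness has none of its products in $A\Delta P$. This would give $\VC_k(A)>d$. Thus $\VC_k(P)\leq d$, and the identity from Proposition \ref{prop:arity} holds for almost all $P_n$. Increasing $C$, we reach a contradiction as before.

For the converse, $C$-polynomial sets have no $\ell$-flags for some $\ell=\ell(C)$, by Lemma \ref{lem:polyrigid} and Proposition \ref{prop:examples}(iii). So every $\ell$-flag for $A$ has a vertex in $A\Delta P$, and the union bound finishes the proof.
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about the Boolean algebra follow from Lemma \ref{lem:polyrigid} and Proposition \ref{prop:examples}. Fix a minimal idempotent $e\in\beta G$. Let $A$ be flag-free and put $f=1_A$.

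\emph{Step 1: construction of $A^\natural$.} Write $p\equiv q$ if $f(xpy)=f(xqy)$ for all $x,y\in\beta G$. This is a congruence on $\beta G$. By Lemma \ref{lem:flags}(i) and Fact \ref{fact:beta}(ii), all minimal idempotents are congruent. For any $p$ we have $pe=upe$ for some minimal idempotent $u$, so $pe\equiv epe$. Symmetrically $ep\equiv epe$. If $w$ is an idempotent, the right ideal $w\beta G$ contains a minimal idempotent $u$, and $we\equiv wu=u\equiv e$. In summary,
\begin{equation}\label{eq:central}
pe\equiv ep\ \text{ for all }p,\qquad we\equiv e\ \text{ for all idempotents }w.
\end{equation}
Define
\[A^\natural=\{x\in G:f(xe)=1\}.\]
This set is a pointwise limit of right translates of $A$. So it is flag-free, and $\VC_k(A^\natural)\leq\VC_k(A)$. The operation $\natural$ is idempotent and commutes with Boolean operations and left translations. By \eqref{eq:central} it commutes with right translations too, and
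\begin{equation}\label{eq:distal}
1_{A^\natural}(xwy)=1_{A^\natural}(xy)\quad\text{for all }x,y\in\beta G\text{ and all idempotents }w.
\end{equation}

\emph{Step 2: generic sets.} If finitely many left or right translates of $A$ cover $G$, then applying $\natural$ shows that $A^\natural\neq\emptyset$. Conversely, let $x\in A^\natural$. Given $p\in\beta G$, choose $q$ such that $qp$ is a minimal idempotent. Then $f(xqp)=f(xe)=1$, so by continuity $f(tp)=1$ for some $t\in G$. By compactness of $\beta G$, the set $A$ is left generic. Thus right generic flag-free sets are left generic, and inversion gives the reverse implication. This proves (ii). It follows that the non-generic flag-free sets form an ideal closed under translations, and that $A\Delta A^\natural$ belongs to it.

\emph{Step 3: $A^\natural$ is polynomial.} Let $L\leq G$ be finitely generated. By \eqref{eq:distal}, the orbit closure of $A^\natural\cap L$ in $\{0,1\}^L$ is distal, so it is finite by Lemma \ref{lem:subshift}. Hence $A^\natural\cap L$ is lifted from a subset $A_L$ of a finite quotient $Q_L$ of $L$. There is one $\ell$ such that no $A_L$ has an $\ell$-flag. Form the ultraproduct $(Q,A')$ of the pairs $(Q_L,A_L)$, over an ultrafilter containing $\{L:g\in L\}$ for every $g\in G$. There is a natural homomorphism $\pi:G\to Q$. By Proposition \ref{prop:few}, $A'\Delta P$ is null for some $r$ and some internal $r$-rigid set $P$.

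We claim that $A^\natural$ is $r$-rigid. Given an $r$-cube $(y;g_1,\dots,g_r)$ in $G$, let
\[Z=\{z\in G:1_{A^\natural}(zg_\alpha)=1_{A^\natural}(yg_\alpha)\text{ for all }\alpha\subseteq[r]\}.\]
Then $Z^\natural=Z\neq\emptyset$, so $FZ=G$ for some finite $F$. Thus $F(Z\cap L)=L$ whenever $L$ contains $F$. Consequently the set of $z\in Q$ with $1_{A'}(z\pi(g_\alpha))=1_{A^\natural}(yg_\alpha)$ for all $\alpha$ has measure at least $1/|F|$. For some such $z$, none of the points $z\pi(g_\alpha)$ lies in $A'\Delta P$. So the pattern of colors on the given cube also occurs in $P$, which proves the claim.

By Theorem \ref{thm:rigid}, $A^\natural$ is polynomial, and Proposition \ref{prop:arity} gives (iii). Any polynomial set $P'$ is rigid, so it equals $(P')^\natural$ by Lemma \ref{lem:rigid}(i). If $A\Delta P'$ is not generic, then $A^\natural\Delta P'=(A\Delta P')^\natural=\emptyset$. This proves uniqueness.

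\emph{Step 4: the measure.} Any finitely many rigid sets are lifted from one locally finite quotient, by Lemma \ref{lem:rigid}(iv). Such a quotient has a bi-invariant mean. By compactness, the algebra of rigid sets has a bi-invariant finitely additive probability measure $\mu_0$. Put $\mu(A)=\mu_0(A^\natural)$. This measure is bi-invariant, so it is positive on generic sets. It vanishes on the others by Step 2.

\emph{Step 5: definability.} Suppose first that $(G,\cdot,A)$ is countably saturated. Let $A^\natural$ be $r$-rigid, put $D=A\Delta A^\natural$, and fix $c\in\{0,1\}$. Let $T_r$ be the set of $r$-cubes with $1_A(yg_\alpha)=c$ for all $\alpha\neq\emptyset$. Going downwards, let $T_{i-1}$ be the set of $(i-1)$-cubes for which
\[\{g_i\in G:(y;g_1,\dots,g_i)\in T_i\}\]
is left generic. By saturation, an increasing countable union of definable sets is left generic only if one of its terms is. So each $T_i$ is a countable union of sets definable without parameters. We show that $T_0=\{y:1_{A^\natural}(y)=c\}$.

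Let $y\in T_0$. Finite unions of translates of $D$ are not generic. So we can choose $g_1,\dots,g_r$ in turn to obtain a cube in $T_r$ with $yg_\alpha\notin D$ for all $\alpha\neq\emptyset$. By rigidity, $1_{A^\natural}(y)=c$.

Conversely, call an $i$-cube \emph{clean} if $1_{A^\natural}=c$ at all its vertices and $yg_\alpha\notin D$ for all $\alpha\neq\emptyset$. Clean $r$-cubes lie in $T_r$. Given a clean $(i-1)$-cube, the elements $g_i$ which preserve the first condition form a rigid set containing $1$. This set is generic, and the second condition removes a non-generic flag-free set from it. By downward induction, every clean $i$-cube lies in $T_i$. The case $i=0$ is what we need.

Thus both $A^\natural$ and its complement are countable unions of sets definable without parameters. By saturation, $A^\natural$ is itself so definable. For general $G$, take the formula obtained in a countably saturated elementary extension. In $G$ it defines a rigid set whose symmetric difference with $A$ is not generic. By uniqueness, that set is $A^\natural$.
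\end{proof}

\end{document}
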